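\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\A}{\operatorname{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\sm}{\setminus}

\title[Optimal mixing of product replacement]{Sampling elements of a finite group: the optimal mixing time of the product replacement algorithm}
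\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group given by a generating $k$-tuple, $k\geq 4$. We prove that the product replacement algorithm with an accumulator returns an $\epsilon$-uniform element of $G$ after $O(k\log(k|G|/\epsilon))$ steps. This improves the bound $O(k^2\log|G|)$ of Marcinkowski and Mizerka, and it is optimal up to a constant factor in all three parameters. We deduce it from the bound $O(\log|Y|+k\log k)$ on the mixing time of any finite connected Schreier graph $Y$ of $\SAut(\F_k)$. In particular, the transvection walk on $\SL_k(\Z_2)$ mixes in $O(k^2)$ steps.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group in which we can multiply and invert, and suppose that we know a generating $k$-tuple of $G$. Many algorithms in computational group theory need nearly uniform random elements of $G$. In practice these come from the product replacement algorithm \cite{CLMNO}, which repeatedly multiplies one entry of the tuple by another entry or its inverse. A single entry of the tuple can remain biased forever \cite{BP}. The remedy, which goes back to \cite{LM}, is to keep one more element, the accumulator. It is multiplied by entries of the tuple, never affects them, and is returned at the end.

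Lubotzky and Pak \cite{LP} related the speed of product replacement to property (T) for $\SAut(\F_k)$, which is now known for all $k\geq4$ \cite{KNO,KKN,N1}. A version with an accumulator was analyzed in \cite{LG} for $k$ of order $\log|G|$. For arbitrary $k>5$, Marcinkowski and Mizerka \cite{MM} proved that the accumulator is $\epsilon$-close to uniform after
\[
\frac{23k^2}{k-5}\big((k+1)\log|G|+\log(\epsilon^{-1})\big)
\]
steps. They also showed that their spectral gap, of order $1/k$, cannot be improved, and left open whether the algorithm is in fact faster. We determine its worst-case running time up to a constant factor.

\begin{theorem*}[Theorem \ref{t:main} and Proposition \ref{p:lower}]
There are absolute constants $C,c>0$ with the following property. Let $G$ be a finite group with a generating $k$-tuple, $k\geq4$. Let $\nu_t$ be the distribution of the accumulator after $t$ steps, let $U_G$ be the uniform distribution, and let $0<\epsilon\leq 1/4$. Then
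\[
\|\nu_t-U_G\|_{\tv}\leq\epsilon\quad\text{for}\quad t\geq Ck\big(\log|G|+\log k+\log(\epsilon^{-1})\big).
\]
Every nontrivial cyclic group $G$ has a generating $k$-tuple for which $ck\log(k|G|/\epsilon)$ steps are necessary.
\end{theorem*}

Thus, for $k\leq|G|$, it is enough to update each entry $O(\log|G|)$ times, which saves a factor of $k$. Our constant $C$ is large and we do not compute it, so the explicit bound of \cite{MM} remains preferable for small $k$. The upper bound comes from a statement in which $G$ does not appear.

\begin{theorem*}[Theorem \ref{t:schreier}]
Let $k\geq4$ and let $\SAut(\F_k)$ act transitively on a finite set $Y$. From any starting point, the lazy random walk on $Y$ given by the Nielsen generators is $\epsilon$-close to uniform after $C(\log|Y|+k\log(k/\epsilon))$ steps.
\end{theorem*}

The spectral gap alone gives $O(k\log|Y|)$. The theorem shows that the whole generating tuple also mixes in $O(k\log(k|G|))$ steps.

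Let us compare this with other results. For a fixed group and $k\to\infty$, Peres, Tanaka and Zhai \cite{PTZ} proved cutoff at $\frac32k\log k$ for the non-lazy walk with one-sided moves. Our bound is less precise but uniform in $G$. For $G=\Z_2^k$ the walk on tuples is the transvection walk on $\SL_k(\Z_2)$, for which Ben-Hamou \cite{BH} proved the bound $O(k^2\log k)$; see \cite{BO} for $\SL_k(\Z_p)$. Pillai and Smith \cite{PS} obtained $O(kd\log k)$ for $G=\Z_2^d$. We get $O(kd\log n+k\log k)$ for $G=\Z_n^d$. In particular the transvection walk on $\SL_k(\Z_2)$ mixes in $O(k^2)$ steps, which disproves the conjecture, recorded in \cite{PS}, that $k^2\log k$ is the right order. Finally, the Cooperman--Dixon algorithm \cite{Dixon} needs $O(\log^2|G|)$ group operations for its first sample. The accumulator algorithm matches this for $k$ of order $\log|G|$ and is asymptotically faster for smaller $k$.

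The idea of the proof is as follows. The spectral gap is small only because of functions that essentially depend on few coordinates. On all other functions, each step contracts by a constant factor. So we have to show that the information about the starting point does not stay concentrated on few coordinates. This holds because such information spreads like an infection, as in the burn-in phases of \cite{PTZ,PS}. The main work is to make this precise for an arbitrary action.

\textbf{Outline}. Section \ref{s:pra} defines the walks and states the spectral gap that we use as a black box. In Section \ref{s:proj} we show that projections associated with subgroups of large rank commute up to exponentially small errors. In Section \ref{s:blocks} we study blocks of order $k$ consecutive steps. In Section \ref{s:density} we bring the density of the walk below $e^{\alpha k}$, for any fixed $\alpha>0$. Section \ref{s:main} removes this last factor and proves the upper bounds. Section \ref{s:lower} contains the lower bound.

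\section{Product replacement algorithm}\label{s:pra}

Let $[k]=\{1,\ldots,k\}$. For $i\neq j$, the \emph{moves} $R_{ij}^\pm$ and $L_{ij}^\pm$ replace the entry $x_i$ of a tuple by $x_ix_j^{\pm1}$ and $x_j^{\pm1}x_i$, respectively. We call $i$ the \emph{target} and $j$ the \emph{source}, and we omit the superscript $+$. We identify $\SAut(\F_k)$ with the group of permutations of the set of bases of $\F_k$ generated by the moves. In a product, the right factor is performed first. Reversing all words exchanges left and right moves, so in computations we treat only one side.

The group $\SAut(\F_k)$ acts on generating $k$-tuples of $G$. Let $\Gamma_k'(G)$ be the orbit of the given tuple $S_0$. Following \cite{MM}, add an entry $x_0$, the accumulator, and let $\A_k$ be the group generated by the $4k^2$ moves with target in $\{0\}\cup[k]$ and source in $[k]$. It acts transitively on $\Sigma_k'(G)=G\times\Gamma_k'(G)$. The \emph{product replacement accumulator algorithm} starts at $(1|S_0)$. In each step it does nothing with probability $1/2$ and otherwise applies a uniform generator of $\A_k$. We write $\mu_t$ for the distribution on $\Sigma_k'(G)$ after $t$ steps and $\nu_t$ for the distribution of the accumulator.

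\begin{theorem}\label{t:gap}
There is $c_0>0$ such that for every $m\geq4$ and every vector $\xi$ in a unitary representation of $\SAut(\F_m)$ or of $\A_m$,
\[
\E_s\|s\xi-\xi\|^2\geq\frac{c_0}{m}\|\xi-P\xi\|^2 .
\]
Here $s$ is a uniform generating move and $P$ is the projection onto the invariant vectors.
\end{theorem}

For $\SAut(\F_m)$ this is due to \cite{KNO,KKN,N1}. For $\A_m$ it is \cite[Theorem 5.2]{MM} if $m\geq5$ and \cite[Section 6]{MM} if $m=4$. These proofs are computer assisted. We need no further computer calculations.

For $A\subset[k]$ let $K_A\cong\SAut(\F_{|A|})$ be generated by the moves with both indices in $A$. It contains the even permutations of the entries in $A$ and the inversions of pairs of these entries. In a unitary representation, $P_H$ denotes the projection onto the vectors fixed by a subgroup $H$. We put
\[
P_A=P_{K_A},\qquad Q_B=P_{[k]\sm B}.
\]
One should think of $Q_B\xi$ as the part of $\xi$ that depends only on the coordinates in $B$.

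Let $Y$ be a finite transitive $\SAut(\F_k)$-set. Densities, integrals and norms on $Y$ refer to the uniform probability $U_Y$. The $L^2$-norm is written $\|\cdot\|$, and $(gf)(y)=f(g^{-1}y)$. Fix $\theta\in[\frac14,\frac12]$. We study the walk that applies a uniform move with probability $\theta$ and otherwise stays put. It acts on densities by the positive semidefinite operator $M=(1-\theta)+\theta\,\E_s s$. By Theorem \ref{t:gap}, every probability density $f$ satisfies
\begin{equation}\label{e:spectral}
\|M^tf-1\|\leq e^{-c_0t/8k}\|f\|_\infty^{1/2}.
\end{equation}
The same bound holds for the walk on $\Sigma'_k(G)$.

This settles the case of bounded $k$. So, until Section \ref{ss:conclusion}, we assume that $k$ is large in terms of all constants and fixed parameters. The letters $C,c$ denote positive constants that may change from line to line. No constant depends on $k$, $Y$, $\theta$ or the representation.

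\section{Almost commuting projections}\label{s:proj}

In this section and the next we work in an arbitrary unitary representation of $\SAut(\F_k)$. The first lemma is proved by averaging over random subproducts, a device from \cite{BLS}. The fact that a product of moves with a common target or source can be conjugate to a single move is also central in \cite{N2}.

\begin{lemma}\label{l:basic}
Let $J\subset D\subset[k]$ and $i\in D\sm J$, where $|J|=m$ and $|D|\leq m+3$. Let $K=K_{D\sm\{i\}}$ and $K_J\leq H\leq K_D$. Suppose that $HK$ contains a move with target $i$ and source in $J$, and a move with source $i$ and target in $J$. Then
\[
\|P_HP_K-P_D\|\leq Ce^{-cm}.
\]
\end{lemma}

\begin{proof}
We may assume $m\geq5$. Let $g$ be either of the two moves. For $S\subset J$ let $g_S$ be the product, over $j\in S$ in increasing order, of the moves obtained from $g$ by changing its index in $J$ to $j$. We claim that
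\begin{enumerate}[label=(\roman*)]
\item $g_S$ is $K_J$-conjugate to $g$ if $S\neq\emptyset$;
\item the elements $g_{S'}^{-1}g_S$ with $S\not\subset S'$ and $S'\not\subset S$ are all $K_J$-conjugate.
\end{enumerate}
If $i$ is the target, each of these elements multiplies $x_i$ by a word in $(x_j)_{j\in J}$ in which some letter occurs exactly once. Such a word is primitive, and $\SAut(\F_m)$ is transitive on primitive elements. If $i$ is the source, the factors commute, so in (ii) we may take $S,S'$ disjoint and nonempty. Say $g$ is a right move. Choose $j_0\in S$ and pass to the basis in which $x_j$ is replaced by $x_jx_{j_0}^{-1}$ for $j\in S\sm\{j_0\}$. In this basis $g_S$ changes only the entry $j_0$. Do the same for $S'$ and apply an even permutation. This proves (i) and (ii).

Let $\xi$ be a $K$-invariant unit vector. For $J'\subset J$ let $\xi_{J'}$ be the average of $g_S\xi$ over all $S\subset J'$. By (ii), $\la g_S\xi,g_{S'}\xi\ra$ has the same value for all incomparable $S,S'$. Suppose $|J'|\geq m-2$. Two independent sets, each a uniform subset of $J$ or of $J'$, are comparable with probability at most $2(3/4)^{m-2}$. Expanding the square gives $\|\xi_J-\xi_{J'}\|^2\leq C(3/4)^m$.

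Every move in $K$ fixes some such $\xi_{J'}$: remove its indices from $J$. Hence Theorem \ref{t:gap} gives $\|\xi_J-P_K\xi_J\|\leq Ce^{-cm}$. By (i) and since $g\in HK$, for $S\neq\emptyset$ we have
\[
P_Kg_S\xi=P_Kg\xi,\qquad P_Hg_S\xi=P_Hg\xi=P_H\xi .
\]
It follows that $\|P_HP_K-P_HP_KgP_K\|\leq Ce^{-cm}$.

Now let $\zeta=P_KP_H\xi'$ for a unit vector $\xi'$. Taking adjoints in the last inequality, we get
\[
\|g^{-1}\zeta-\zeta\|^2=2\operatorname{Re}\la\zeta-P_Kg^{-1}\zeta,\zeta\ra\leq Ce^{-cm}.
\]
So $\zeta$ is fixed by $K$ and almost fixed by both given moves. Their $K$-conjugates and inverses include all moves in $K_D$ with source $i$ and, say, all $R_{ij}^\pm$ in $K_D$. Five of these perform
\[
(x_i,x_j)\mapsto(x_ix_j,x_j)\mapsto(x_ix_j,x_j^{-1}x_i^{-1}x_j)\mapsto(x_j,x_j^{-1}x_i^{-1}x_j)\mapsto(x_j,x_i^{-1}),
\]
where the last arrow takes two moves. This signed transposition conjugates the moves with indices $\{j,j'\}$ to those with indices $\{i,j'\}$. Thus every move in $K_D$ displaces $\zeta$ by at most $Ce^{-cm}$. Since $P_D\zeta=P_D\xi'$, Theorem \ref{t:gap} finishes the proof.
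\end{proof}

The following corollary is a finite-rank counterpart of the multiplication of double cosets in $\Aut(\F_\infty)$ studied by Neretin \cite{Ner}. Estimates of this shape are also used for random quantum circuits \cite{BHH}.

\begin{corollary}\label{c:overlap}
For $A,A'\subset[k]$ we have
\[
\|P_AP_{A'}-P_{A\cup A'}\|\leq C\,|A\sm A'|\,|A'\sm A|\,e^{-c|A\cap A'|}.
\]
\end{corollary}

\begin{proof}
This is trivial if one difference is empty. If both are singletons, it is Lemma \ref{l:basic} with $H=K_A$ and $K=K_{A'}$. Otherwise, by symmetry, we can choose $A\cap A'\subsetneq A_1\subsetneq A$. Write $P_AP_{A'}=P_AP_{A_1}P_{A'}$ and apply induction to the pairs $(A_1,A')$ and $(A,A_1\cup A')$. The two errors add up to at most the stated bound.
\end{proof}

Next we show that an almost invariant vector correlates with one that depends on few coordinates. The statement is in the spirit of the expansion of global functions in \cite{KLLM}.

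\begin{lemma}\label{l:global}
For every $\varepsilon\in(0,1)$ there is $c(\varepsilon)>0$ such that the following holds. If $\|\xi\|=1$ and $\E_s\|s\xi-\xi\|^2\leq c(\varepsilon)$, then $\|Q_B\xi\|\geq e^{-\varepsilon k}$ for some $B$ with $|B|\leq\varepsilon k$.
\end{lemma}

\begin{proof}
Let $a_m$ be the average of $\|P_A\xi\|^2$ over $|A|=m$, and write $a_{m+1}=(1-d_m)a_m$. Put $\omega_m=Ce^{-cm}$, as in Corollary \ref{c:overlap}. Let $\bar\xi_A$ be the average of $P_{A\cup\{j\}}\xi$ over $j\notin A$. Then $a_{m+1}=\E_A\la\bar\xi_A,P_A\xi\ra$. The Cauchy--Schwarz inequality and Corollary \ref{c:overlap}, applied to the vector $P_A\xi$, give
\[
a_{m+1}^2\leq a_m\,\E_A\|\bar\xi_A\|^2\leq a_m\Big(\frac{a_{m+1}}{k-m}+\frac{k-m-1}{k-m}\,a_{m+2}+\omega_ma_m\Big).
\]
If $a_m>0$ and $d_m\leq1/2$, dividing by $a_ma_{m+1}$ yields
\[
(k-m-1)\,d_{m+1}\leq(k-m)(d_m+2\omega_m).
\]
Choose $m_0\geq4$ with $2\sum_{m\geq m_0}\omega_m\leq\varepsilon^2/8$. Averaging Theorem \ref{t:gap} over the groups $K_A$ with $|A|=m_0+1$, we get $d_{m_0}\leq1-a_{m_0+1}\leq\varepsilon^2/8$ if $c(\varepsilon)$ is small. By induction, $(k-m)d_m\leq\varepsilon^2k/4$, and so $d_m\leq\varepsilon/4$, for $m_0\leq m\leq(1-\varepsilon)k$. Hence $a_m\geq(1-\varepsilon/4)^k\geq e^{-\varepsilon k}$ for $m=\lceil(1-\varepsilon)k\rceil$.
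\end{proof}

\section{Blocks of steps}\label{s:blocks}

We generate one step of the walk as follows. Choose a uniform pair of distinct indices. With probability $\theta$ apply a uniform one of the eight moves with these indices, and otherwise apply the identity. Independently, declare the step \emph{hidden} or \emph{visible} by tossing a fair coin.

A \emph{block} consists of $\ell=\lfloor10^{-5}k\rfloor$ steps. Let $\phi\in\SAut(\F_k)$ be their product. Let $\Phi$ be the operator obtained from $\phi$ by averaging over the elements applied at the hidden steps, with all pairs of indices kept fixed. Thus $\E\phi=\E\Phi=M^\ell$.

The $\ell$ pairs form a multigraph on $[k]$, whose connected components we call \emph{components} of the block. We write $\bar B$ for the union of the components that meet $B$. A \emph{gate} with \emph{centre} $i$ is a component with three vertices $i,a,a'$ and exactly two steps, both visible: first $L_{ia}$ and then $R_{a'i}$. Put
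\[
\rho_n=2+\tfrac13\log(k/n).
\]

\begin{lemma}\label{l:typical}
There is an absolute constant $p>0$ such that, with probability $1-O(k^{-1/2})$, a block is \emph{typical} in the following sense:
\begin{enumerate}
\item for every $n\in[k]$, any $n$ or fewer components contain at most $n\rho_n$ indices in total;
\item at most $\sqrt k$ components are not trees;
\item there are at least $pk$ gates.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $j$ given edges are present with probability at most $(\ell/\binom k2)^j\leq(e^{-10}/k)^j$. If (1) fails for $n$, the graph contains a forest with $n$ roots and $j=\lceil n(\rho_n-1)\rceil$ edges. The number of such forests on $[k]$ is at most $\binom kn\binom kj\,n(n+j)^{j-1}\leq(ek/n)^nk^je^{n+j}$. So (1) fails with probability at most $\sum_ne^{-7n}(n/k)^{2n}=O(k^{-2})$.

The expected number of cycles, including double edges, is $O(1)$, which gives (2). The expected number of gates is at least
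\[
\binom\ell2k(k-1)(k-2)\Big(\frac{\theta}{8k(k-1)}\Big)^2\Big(1-\frac6k\Big)^{\ell}\geq ck .
\]
Changing one step changes their number by at most four, so (3) follows from McDiarmid's inequality.
\end{proof}

We say that a component $T$ \emph{separates} two sets $B,B'\subset[k]$ in each of the following cases:
\begin{itemize}
\item $B\cap T$ or $B'\cap T$ is empty;
\item $T$ is a tree, and $B\cap T$ and $B'\cap T$ are different singletons;
\item $T$ is a gate with centre $i$, and $B\cap T=B'\cap T=\{i\}$.
\end{itemize}
The next lemma says that no information passes from $B$ to $B'$ through such a component.

\begin{lemma}\label{l:separate}
There is an absolute constant $\beta>0$ such that the following holds with $\omega=e^{-5\beta k}$. If $|B|,|B'|\leq k/8$, then $\|Q_{B'}Q_B-Q_{B\cap B'}\|\leq\omega$. If moreover $T$ separates $B$ and $B'$, then
\[
\|Q_{B'}\phi(Q_B-Q_{B\sm T})\|\leq\omega,\qquad\|(Q_{B'}-Q_{B'\sm T})\phi Q_B\|\leq\omega,
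\]
and the same is true with $\Phi$ in place of $\phi$.
\end{lemma}

\begin{proof}
The first claim follows from Corollary \ref{c:overlap}. Separation does not depend on the elements applied at hidden steps, so it is enough to treat $\phi$. We write $\approx$ for equality up to $e^{-ck}$ in norm.

Let $J$ be the set of isolated vertices outside $B\cup B'\cup T$, so $|J|\geq k/2$, and let $D=J\cup T$. Write $\phi=\phi'g$, where $g$ is the product of the steps in $T$ and $\phi'$ commutes with $K_D$. We show below that
\begin{equation}\label{e:local}
P_{D\sm B'}\,g\,P_{D\sm B}\approx P_D.
\end{equation}
Granting this, we have
\[
Q_{B'}\phi Q_B=Q_{B'}\phi'P_{D\sm B'}\,g\,P_{D\sm B}Q_B\approx Q_{B'}\phi P_DQ_B=Q_{B'}P_D\phi Q_B .
\]
The lemma follows, because $P_DQ_B\approx Q_{B\sm T}$ and $Q_{B'}P_D\approx Q_{B'\sm T}$ by Corollary \ref{c:overlap}.

In the first case of separation, \eqref{e:local} is an equality.

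In the second case, remove an edge $\{i_1,i_2\}$ so that $T$ splits into $T_1\ni i_1$ and $T_2\ni i_2$ with $B\cap T\subset T_1$ and $B'\cap T\subset T_2$. Then $g=g''sg'$, where $s$ is the element applied at this edge and $g',g''\in K_{T_1}\times K_{T_2}$ commute with $P_{J\cup T_1}$ and $P_{J\cup T_2}$. So it suffices to show $P_{J\cup T_1}sP_{J\cup T_2}\approx P_D$. By Corollary \ref{c:overlap} this follows from
\[
P_{J\cup\{i_1\}}\,s\,P_{J\cup\{i_2\}}\approx P_{J\cup\{i_1,i_2\}} .
\]
For $s=1$ we know this already. Otherwise, up to taking adjoints and exchanging sides, $s=R_{i_1i_2}^\pm$. For $j\in J$ the group $H=s^{-1}K_{J\cup\{i_1\}}s$ contains $L_{i_1j}$ and $L_{ji_1}L_{ji_2}^\pm$. So Lemma \ref{l:basic} applies with $i=i_1$.

In the third case, $g$ changes the basis to one with $x_i'=x_ax_i$ and $x_{a'}'=x_{a'}x_ax_i$. The group $H=g^{-1}K_{D\sm\{i\}}g$ is generated by the moves in the new basis that avoid $i$. For $j\in J$, the moves $x'_a\mapsto x'_ax_j^{-1}$ and $x_j\mapsto x_jx'_{a'}$ are, in the old basis, $L_{ij}R_{aj}^-$ and $R_{ji}R_{ja}R_{ja'}$. So Lemma \ref{l:basic} applies again.
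\end{proof}

\begin{lemma}\label{l:contract}
For every $\varepsilon\in(0,1)$ there is $c'(\varepsilon)>0$ such that the following holds. If $\|\xi\|\leq1$ and $\|Q_B\xi\|\leq e^{-\varepsilon k}$ whenever $|B|\leq\varepsilon k$, then
\[
\|M^\ell\xi\|^2\leq\E\|\Phi\xi\|^2\leq e^{-c'(\varepsilon)k}.
\]
\end{lemma}

\begin{proof}
The first inequality is convexity. Write $\Phi=O_\ell\cdots O_1$, with one independent factor for each step, and let $\xi_t=O_t\cdots O_1\xi$. Suppose $t\leq\varepsilon k/4$ and $|B|\leq\varepsilon k/2$. Let $B'$ be $B$ together with the indices of the first $t$ steps. Then $Q_{B'}$ commutes with $O_1,\ldots,O_t$, so
\[
\|Q_B\xi_t\|\leq\|Q_{B'}\xi_t\|\leq\|Q_{B'}\xi\|\leq e^{-\varepsilon k}.
\]
By Lemma \ref{l:global}, either $\|\xi_t\|^2\leq e^{-\varepsilon k}$ or $\la M\xi_t,\xi_t\ra\leq(1-c(\varepsilon/2)/8)\|\xi_t\|^2$.

At a hidden step, $O_{t+1}$ is a positive semidefinite contraction with mean $M$, so the conditional mean of $\|O_{t+1}\xi_t\|^2$ is at most $\la M\xi_t,\xi_t\ra$. Therefore
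\[
\E\|\xi_{t+1}\|^2\leq\big(1-c(\varepsilon/2)/16\big)\E\|\xi_t\|^2+e^{-\varepsilon k}.
\]
Iterate this up to time $\min(\ell,\varepsilon k/4)$. The remaining factors are contractions.
\end{proof}

\section{Decay of the density}\label{s:density}

The aim of this section is the following result.

\begin{theorem}\label{t:flat}
For every $\alpha>0$ there is $C(\alpha)$ such that the following holds for large $k$. Let $0<\epsilon<1$ and $t\geq C(\alpha)(\log|Y|+k\log(k/\epsilon))$. Then, from any starting point, the distribution of the walk at time $t$ is $\epsilon$-close in total variation to a distribution with density at most $e^{\alpha k}$.
\end{theorem}

For a probability density $f$ and a point $y$ sampled from $f$, we regard $\log Q_Bf(y)$ as the information held by the coordinates in $B$. We bound it by a concave function of $|B|$ and show that the walk pushes this bound down.

\subsection{Pointwise information inequalities}

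The next lemma gives pointwise versions of the monotonicity and the submodularity of entropy.

\begin{lemma}\label{l:pointwise}
Let $y$ be sampled from a probability density $f$ on $Y$, and let $\lambda\geq0$.
\begin{enumerate}
\item If $g$ is an $H$-invariant probability density, then $g(y)\leq e^\lambda P_Hf(y)$ with probability at least $1-e^{-\lambda}$.
\item Let $H_0\leq H_1\cap H_2$ and $H_1\leq H_3$ be subgroups, and put $f_a=P_{H_a}f$. Suppose that $\|P_{H_2}(P_{H_1}-P_{H_3})\|\leq e^{-4\lambda_0}$, where $\lambda_0\geq\max(1,\lambda)$. Then the probability that both
\[
f_0\leq e^{\lambda_0}\min(f_1,f_2)\quad\text{and}\quad f_1f_2>e^\lambda f_0f_3
\]
hold at $y$ is at most $3e^{-\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Markov's inequality, since $\E[g(y)/P_Hf(y)]\leq1$.

For (2), let $w=\min(f_1/f_3,e^{2\lambda_0})$, with $w=0$ where $f_1=0$. On the event in question we have $f_0\leq e^{-\lambda}wf_2$. By (1), after discarding probability $e^{-\lambda}$ we also have $f_2\leq e^\lambda f_0\leq e^{2\lambda_0}f_1$. What remains is an $H_0$-invariant set, so its probability is the integral of $f_0$ over it. This is at most $e^{-\lambda}\sum_{d\in\Z}\la w_d,v_d\ra$, where
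\[
w_d=w\,\mathbf 1\{e^d\leq f_1<e^{d+1}\},\qquad v_d=f_2\,\mathbf 1\{f_2\leq e^{d+2\lambda_0+1}\}.
\]
These functions are invariant under $H_1$ and $H_2$, respectively. Hence
\[
\sum_d\la w_d,v_d\ra\leq\la P_{H_3}w,f_2\ra+e^{-4\lambda_0}\sum_d\|w_d\|\|v_d\|.
\]
The first term is at most $1$, because $P_{H_3}w\leq1$. So is the second, by Cauchy--Schwarz and the bounds $\sum_de^d\|w_d\|^2\leq e^{4\lambda_0}$ and $\sum_de^{-d}\|v_d\|^2\leq2e^{2\lambda_0+1}$.
\end{proof}

\subsection{Spreading of information}

For parameters $\alpha,\delta\in(0,\frac12)$ and $u\in\mathbb R$ define
\[
\Psi_u(m)=\alpha k\log\Big(1+e^u\sqrt{m/(\delta k)}\Big).
\]
This function is increasing and convex in $u$, and concave as a function of $\sqrt m$.

\begin{proposition}\label{p:spread}
There are absolute constants $\kappa,p_1\in(0,\frac18)$ with the following property. Let $0<\eta\leq\kappa$, let $\alpha$ be small in terms of $\eta$, let $\delta$ be small in terms of $\eta$ and $\alpha$, and let $k$ be large. Suppose that $u\geq0$ and that $f$ is a probability density with $Q_Bf\leq\exp\Psi_u(|B|)$ for all $B\subset[k]$. Sample $y'$ from $f'=M^\ell f$. Then the event
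\begin{equation}\label{e:spread}
Q_Bf'(y')\leq\exp\Psi_{u+x}(|B|)\quad\text{for all }B\text{ with }1\leq|B|\leq\delta k
\end{equation}
has probability $1-O_\eta(k^{-1/3})$ for $x=2\eta$, and probability at least $2p_1$ for $x=-\kappa$.
\end{proposition}

The proof takes the rest of this subsection. Put $q=p/8$, $\kappa=(q/30)^2$ and $\eta'=\eta/10$. Sample $y$ from $f$, take an independent block, and let $y'=\phi y$.

Fix an integer \emph{scale} $1\leq n\leq\delta k$ and put
\[
b=\partial_u\Psi_u(n),\qquad\Lambda=\beta k/b,\qquad N=n(k/n)^{1/4},\qquad\rho=\rho_n.
\]
Since $u\geq0$, we have $\frac\alpha2\sqrt{nk}\leq b\leq\alpha k$. So $\Lambda\geq\beta/\alpha$ is as large as we wish in terms of $\eta$. Also $N\leq k/8$ for small $\delta$. We measure information in units of $b$ by setting
\[
h(B)=1+\frac{\log Q_Bf(y)-\Psi_u(n)}b,\qquad\gamma(x)=1+\frac{\Psi_u(xn)-\Psi_u(n)}b .
\]
Define $h^\phi(B)$ and $h'(B)$ like $h(B)$, with $(Q_B\phi f)(y')$ and $Q_Bf'(y')$ in place of $Q_Bf(y)$. The hypothesis and concavity give
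\begin{equation}\label{e:barrier}
h(B)\leq\gamma(|B|/n)\leq\sqrt{|B|/n}.
\end{equation}
By concavity and the bound $\Psi_u(2m)-\Psi_u(m)\leq\alpha k/2$, we also have, for $\alpha\leq\beta/2$,
\begin{equation}\label{e:doubling}
\gamma(2x)-\gamma(x)\leq\min(\sqrt x/2,\ \Lambda/4)\qquad(x\geq1).
\end{equation}
By convexity in $u$, the inequality in \eqref{e:spread} for a set of size $n$ follows from $h'(B)\leq1+x$.

\begin{lemma}\label{l:regular}
With probability at least $1-1/k$, the following hold at all scales.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $B\subset B'$ and $|B'|\leq N$, then $h(B)\leq h(B')+\eta'$.
\item If $|B\cup B'|\leq N$ and $h(B\cup B')\leq\min(h(B),h(B'))+\Lambda$, then
\[
h(B)+h(B')\leq h(B\cup B')+h(B\cap B')+\eta'.
\]
\item If $|B|=n$, then $h'(B)\leq h^\phi(B)+\eta'\leq h(\bar B)+2\eta'$.
\item Let $|B|=n$, $Z\subset\bar B$ and $|Z|\leq N$. Obtain $Z^-$ from $Z$ by deleting the centre $i$ of every gate $T$ with $Z\cap T=\{i\}$ and $|B\cap T|=1$. If $h(\bar B)\leq\min(h(Z),h^\phi(B))+\Lambda$, then
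\[
h(Z)+h^\phi(B)\leq h(\bar B)+h(Z^-)+\eta'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the block, and use Lemma \ref{l:pointwise} with $\lambda=\eta'b$ and $\lambda_0=\beta k$. Note that $y'$ has density $\phi f$. Moreover $(Q_B\phi f)(y')=P_Hf(y)$ for $H=\phi^{-1}K_{[k]\sm B}\,\phi$, and $H$ contains $K_{[k]\sm\bar B}$ because $\phi$ normalizes the latter group. So (a) and (c) are instances of part (1). By the first claim of Lemma \ref{l:separate}, (b) is an instance of part (2).

For (d), each deleted gate separates $Z$ and $B$. Deleting the centres one at a time gives $\|Q_B\phi(Q_Z-Q_{Z^-})\|\leq k\omega\leq e^{-4\beta k}$. So part (2) applies with
\[
H_0=K_{[k]\sm\bar B},\qquad H_1=K_{[k]\sm Z},\qquad H_2=H,\qquad H_3=K_{[k]\sm Z^-}.
\]

At scale $n$ there are at most $5(ek/N)^{2N}$ inequalities, each failing with probability at most $3e^{-\eta'b}$. For small $\delta$ we have $2N\log(ek/N)\leq\eta'\alpha\sqrt{nk}/4\leq\eta'b/2$. So the total probability of failure is at most $15k\exp(-\eta'\alpha\sqrt k/4)$.
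\end{proof}

Call $y$ \emph{regular} if (a) and (b) hold at all scales. This does not depend on the block. We now find one small set that holds nearly all the information relevant at scale $n$. The greedy construction is reminiscent of the container method \cite{ST}.

\begin{lemma}\label{l:container}
For every regular $y$ and every scale $n$ there is a set $U$ with $|U|\leq N$ such that
\[
h(B)\leq h(B\cap U)+\eta
\]
whenever $|B|\leq\rho n$, $|B\cap U|\leq2n$ and $h(B)\geq0$.
\end{lemma}

\begin{proof}
Choose an integer $r=r(\eta)$ with $(r-1)\eta/2\geq6\sqrt r$. By the choice of $\alpha$ and $\delta$ we may assume $\Lambda\geq6\sqrt r$ and $2r\rho^9n\leq N$.

\emph{Step 1.} We find $U_0$ with $|U_0|\leq r\rho^9n$ such that
\begin{equation}\label{e:step1}
h(W)<6\sqrt r\quad\text{whenever }|W|\leq r\rho n\text{ and }|W\cap U_0|\leq2rn.
\end{equation}
For as long as possible, choose sets $W_1,W_2,\ldots$ of size at most $r\rho n$ and with $h\geq6\sqrt r$, each meeting the union of the earlier ones in at most $2rn$ points. Let $j_0=\lfloor8\log_2\rho\rfloor$. If the process stops with fewer than $2^{j_0}$ sets, their union is the required $U_0$.

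Suppose instead that we have $2^{j_0}$ sets. For $j\leq j_0$ split them into consecutive groups of $2^j$. Let $h_j$ be the least value of $h$ on the union of a group, and let $x_j=h_j-\gamma(2^{j+1}r)$. Then $x_0\geq4\sqrt r$. By \eqref{e:barrier} and \eqref{e:doubling},
\begin{equation}\label{e:xj}
x_j\leq\gamma(2^jr\rho)-\gamma(2^{j+1}r)\leq\min\big(\sqrt{2^jr\rho},\ \tfrac14\Lambda\log_2\rho\big).
\end{equation}
The unions of two groups meet in at most $2^{j+1}rn$ points. So (b) and \eqref{e:barrier} give $h_{j+1}\geq h_j+\min(\Lambda,x_j)-\eta'$. With \eqref{e:doubling} this yields
\[
x_{j+1}\geq x_j+\min(\Lambda,x_j)-1-\min(\sqrt{2^jr},\Lambda/4).
\]
If $4\sqrt{2^jr}\leq x_j\leq\Lambda$, then $x_{j+1}\geq\frac32x_j\geq4\sqrt{2^{j+1}r}$. If $x_j>\Lambda$, then $x_{j+1}\geq x_j+\Lambda/2$. By \eqref{e:xj}, the first case occurs at most $6\log_2\rho$ times and the second at most $\frac12\log_2\rho$ times. This is fewer than $j_0$ in total, a contradiction.

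\emph{Step 2.} Call $B$ admissible if $|B|\leq\rho n$, $|B\cap U_0|\leq2n$ and $h(B)\geq0$. If there is no such set, take $U=U_0$. Otherwise start with an admissible $W$. While some admissible $B$ has $h(W\cup B)\geq h(W)+\eta/2$, replace $W$ by $W\cup B$. By \eqref{e:step1} and the choice of $r$, this stops when $W$ is a union of fewer than $r$ admissible sets.

For admissible $B$ we then have $h(W\cup B)<6\sqrt r\leq\Lambda$. So (b) applies and gives $h(B)\leq h(B\cap W)+\eta/2+\eta'$. By (a), the set $U=U_0\cup W$ works.
\end{proof}

Call $Z$ \emph{tight} at scale $n$ if $|Z|\leq(1+\kappa)n$ and $h(Z)\geq1-3\kappa$. By \eqref{e:barrier}, a tight set has at least $n/2$ elements.

\begin{lemma}\label{l:tight}
If $y$ is regular and $Z,Z'$ are tight at scale $n$, then $|Z\triangle Z'|\leq12\sqrt\kappa\,n$.
\end{lemma}

\begin{proof}
Let $a=\sqrt{|Z\cup Z'|/n}$ and $a'=\sqrt{|Z\cap Z'|/n}$. Then $a^2+a'^2\leq2+2\kappa$. By (b) and \eqref{e:barrier}, $a+a'\geq2-7\kappa$. Hence $(a-a')^2\leq32\kappa$, and $a^2-a'^2\leq12\sqrt\kappa$.
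\end{proof}

\begin{proof}[Proof of Proposition \ref{p:spread}]
Condition on a regular $y$. At each scale $n$ fix a set $U_n$ as in Lemma \ref{l:container}, and fix a tight set $Z_n$ if there is one. The block is independent of these sets, and its distribution is invariant under relabelling the indices.

Call a point of $U_n$ \emph{lonely} if its component contains no other point of $U_n$. We claim that with probability $1-O_\eta(k^{-1/3})$ the block is typical and
\begin{equation}\label{e:lonely}
\text{for every $n$, all but at most $\eta n$ points of $U_n$ are lonely.}
\end{equation}
Fix a typical block, relabel it uniformly, and expose the positions of the points of $U_n$ one by one. Each lands in the component of an earlier one with conditional probability at most $2N\rho/k$. If \eqref{e:lonely} fails at $n$, this happens at least $j=\lceil\eta n/2\rceil$ times. For small $\delta$ the probability of that is at most $(2eN^2\rho/(kj))^j\leq(n/k)^{j/3}$. The sum over $n\leq\delta k$ is $O_\eta(k^{-1/3})$, as claimed.

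Assume from now on that the block is typical and that \eqref{e:lonely}, (c) and (d) hold. Let $|B|=n$ and $Z=\bar B\cap U_n$. Then $|\bar B|\leq\rho n$ and $|Z|\leq(1+\eta)n$. So either $h(\bar B)<0$ or
\begin{equation}\label{e:Bbar}
h(\bar B)\leq h(Z)+\eta\leq1+\tfrac32\eta .
\end{equation}
By (c), $h'(B)\leq1+2\eta$. This proves the first assertion.

For the second assertion, consider the event that
\begin{equation}\label{e:centres}
\text{every $Z_n$ contains at least $qn$ centres of gates.}
\end{equation}
Given its size, the set of centres is uniform. By Lemma \ref{l:typical}(3), it can be coupled so that with probability $1-o(1)$ it contains a set in which each index is present independently with probability $p/2$. By the Chernoff bound and the Harris inequality, \eqref{e:centres} has probability at least $\prod_{n\geq1}(1-e^{-pn/32})-o(1)$. Let $p_1$ be one tenth of this positive product.

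It remains to show that \eqref{e:centres} implies $h'(B)\leq1-\kappa$. Suppose not. By (c) and \eqref{e:Bbar}, $h^\phi(B)\geq1-\kappa-\eta'$ and $Z$ is tight. By Lemma \ref{l:tight}, $Z$ contains at least $(q-12\sqrt\kappa-\eta)n$ lonely centres. The lonely points of $Z$ lie in distinct components, all of which meet $B$. For each lonely centre, either it is deleted in $Z^-$ or its gate contains at least two points of $B$. Therefore
\[
|Z^-|\leq(1+\eta)n-(q-12\sqrt\kappa-\eta)n\leq(1-q/2)n,
\]
and $h(Z^-)\leq1-q/4$ by \eqref{e:barrier}. But (d) and \eqref{e:Bbar} give $h(Z^-)\geq h^\phi(B)-\eta-\eta'\geq1-3\kappa$, a contradiction.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{t:flat}]
Fix $\eta\in(0,\kappa]$ so small that
\begin{equation}\label{e:eta}
p_1e^{-\kappa/16}+(1-p_1)e^{3\eta/8}<1.
\end{equation}
Decreasing $\alpha$ only strengthens the theorem, so we may take $\alpha$ and $\delta$ as in Proposition \ref{p:spread}. For $u\geq v$ let $\mathcal C(u,v)$ be the set of probability densities $f$ with
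\[
f\leq\exp\Psi_v(\delta k),\qquad Q_Bf\leq\exp\Psi_u(|B|)\quad\text{for }1\leq|B|\leq\delta k.
\]
The second inequality then holds for every $B\subset[k]$.

Let $f\in\mathcal C(u,v)$ with $v\geq0$, let $\psi=\Psi_v(\delta k)$, and sample $y'$ from $f'=M^\ell f$. Always $f'\leq e^\psi$. If $u\leq v+1$, we can say more. For $|B|\leq\delta k/100$ we then have
\[
\Psi_u(|B|)\leq\alpha k\log(1+e^v/3)\leq\psi-\alpha k/3 .
\]
So $\xi=e^{-\psi/2}f$ satisfies $\|\xi\|\leq1$ and $\|Q_B\xi\|\leq e^{-\alpha k/6}$ for these $B$. Lemma \ref{l:contract} gives $\E f'(y')=\|f'\|^2\leq e^{\psi-2c_1k}$ for some $c_1=c_1(\alpha,\delta)>0$. Thus, if $u\leq v+1$,
\begin{equation}\label{e:top}
f'(y')\leq e^{\psi-c_1k}\quad\text{with probability at least }1-e^{-c_1k}.
\end{equation}

By Proposition \ref{p:spread} we can write $f'$ as a mixture of probability densities,
\[
f'=p_1f_1+(1-p_1-k^{-1/4})f_2+k^{-1/4}f_3,
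\]
such that \eqref{e:spread} holds with $x=-\kappa$ on the support of $f_1$ and with $x=2\eta$ on the support of $f_2$. If $u\leq v+1$, we can also require the inequality in \eqref{e:top} on both supports.

We have $f_a\leq k^{1/4}f'$. Since $Q_B$ averages over orbits, an upper bound for $Q_Bf'$ on the support of $f_a$ gives the same bound, times $k^{1/4}$, for $Q_Bf_a$ everywhere. This factor is absorbed by adding $\sigma=k^{-1/3}$ to the subscript of $\Psi$, because $\partial_w\Psi_w(m)\geq\alpha\sqrt k/6$ for $w\geq-1$ and $m\geq1$. Using also $\partial_w\Psi_w\leq k/2$ and $\psi\leq\Psi_{u+\frac12\log k}(1)$, we obtain:
\begin{itemize}
\item if $u\leq v+1$, then $f_1,f_2\in\mathcal C(u+3\eta,v-c_1)$;
\item if $u>v+1$, then $f_1\in\mathcal C(u-\kappa/2,v+\sigma)$ and $f_2\in\mathcal C(u+3\eta,v+\sigma)$;
\item in both cases, $f_3\in\mathcal C(u+\log k,v+\sigma)$.
\end{itemize}
Let $V(u,v)=\exp\big((u+v/c_1)/8\big)$. Then the weighted average of $V$ over the three pieces is at most $e^{-c}V(u,v)$. This follows from $3\eta<1$ in the first case and from \eqref{e:eta} in the second, since $f_3$ contributes only $O(k^{-1/8})V(u,v)$.

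A point mass lies in $\mathcal C(u_0,u_0)$ for $u_0=\log|Y|/(\alpha k)+\log k$. Apply the decomposition block after block, and stop splitting a piece once it has $v<0$. Such a piece is bounded by $e^{\alpha k}$ and stays so under $M$. All other pieces have $V\geq1$, so after $j$ blocks their total weight is at most $e^{-cj}V(u_0,u_0)$. This is at most $\epsilon$ once $j\geq C(\alpha)(\log|Y|/k+\log(k/\epsilon))$.
\end{proof}

\section{Proof of the main result}\label{s:main}

It remains to gain a factor $e^{-ck}$ in $O(k\log k)$ steps. The operator $M^t$ does not do this, but we show that a product of the operators $\Phi$ usually does. By Lemma \ref{l:contract}, the only obstacle is a part of the vector that depends on few coordinates at all times.

\subsection{Thin paths}

Call $B$ and $B'$ \emph{compatible} for a block if no component that meets $B\cup B'$ separates them. This relation is symmetric. Given $m$ blocks and $\delta_0>0$, a \emph{thin path} is a sequence of $m+1$ nonempty sets of size at most $\delta_0k$ in which the $j$-th consecutive pair is compatible for the $j$-th block.

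\begin{lemma}\label{l:thin}
There are absolute constants $\delta_0,C_1>0$ such that, for $\tau=\lceil C_1\log k\rceil$, a sequence of $4\tau$ independent blocks has a thin path with probability at most $k^{-1/3}$.
\end{lemma}

\begin{proof}
At a cost of $O(\tau k^{-1/2})$ in probability, condition on all blocks being typical. Let $z=p/100$. We first show that, for one block and a fixed $B$ with $|B|=n\leq\delta_0k$,
\begin{equation}\label{e:oneblock}
\E\sum_{B'\text{ compatible with }B}z^{|B'|-|B|}\leq e^{-pn/4}.
\end{equation}

Fix a typical block. Give an index $i$ in a component $T$ the weight
\[
w_i=\begin{cases}z2^{|T|}&\text{if $i$ is the centre of a gate},\\1+z2^{|T|}&\text{for the other indices in trees},\\2^{|T|}&\text{if $T$ is not a tree}.\end{cases}
\]
The $j$-th largest component has $|T|\leq\rho_j$, so $|T|2^{|T|}\leq4^{|T|}\leq16\sqrt{k/j}$. Hence
\[
\sum_iw_i\leq k-pk+32zk+32k^{3/4}\leq(1-p/2)k.
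\]
The sum in \eqref{e:oneblock} is a product over the components $T$ that meet $B$, and in each of them $B'\cap T\neq\emptyset$. If $B\cap T=\{i\}$, the factor of $T$ is at most $w_i$. If $|B\cap T|=j\geq2$, it is at most $2^{|T|}z^{1-j}\leq w_iz^{-2(j-1)}$ for any $i\in T$.

Now relabel the block uniformly and expose the positions of the points of $B$ one by one. Charge a point its weight if it is the first in its component, and $z^{-2}$ otherwise. The product of the charges bounds the sum in \eqref{e:oneblock}. For small $\delta_0$, each charge has conditional mean at most
\[
\frac{(1-p/2)k+z^{-2}n\rho_n}{k-n}\leq1-p/4 .
\]
This proves \eqref{e:oneblock}.

Index paths as $B_{-2\tau},\ldots,B_{2\tau}$, and put $n_j=|B_j|$ and $a_t=\sum_{|j|\leq t}n_j$. Let $|s|\leq\tau\leq t\leq2\tau$. Applying \eqref{e:oneblock} outwards from $B_s$ in both directions gives
\[
\E\sum_{B_{-t},\ldots,B_t}k^{-2n_s}\,z^{n_{-t}+n_t}\,e^{pa_{t-1}/4}\leq\sum_{B\neq\emptyset}k^{-2|B|}\leq\frac2k,
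\]
where the first sum runs over thin paths for the middle $2t$ blocks. So with probability $1-O(\tau^2/k)$ every term is at most $1$, for all $s$ and $t$. That is,
\[
\tfrac p4\,a_{t-1}\leq2n_s\log k+(a_t-a_{t-1})\log(1/z).
\]
Suppose that there is a thin path, and choose $s$ to minimize $n_s$ over $|s|\leq\tau$. Then $a_{t-1}\geq\tau n_s$, so $2n_s\log k\leq\frac p8a_{t-1}$ for large $C_1$. Hence $a_t\geq(1+c)a_{t-1}$ for $\tau\leq t\leq2\tau$, with $c=p/(8\log(1/z))$. This gives $(1+c)^\tau\leq a_{2\tau}\leq5\tau k$, which is false for large $C_1$.
\end{proof}

\subsection{Contraction with high probability}

\begin{proposition}\label{p:last}
There is an absolute constant $c_2>0$ with the following property. Let $m=4\tau$, with $\tau$ as in Lemma \ref{l:thin}, and let $\Phi_1,\ldots,\Phi_{m+1}$ come from independent blocks. Then for every $\xi\in L^2(Y)$ with mean zero,
\[
\|\Phi_{m+1}\cdots\Phi_1\xi\|\leq e^{-c_2k}\|\xi\|\quad\text{with probability at least }1-k^{-1/4}.
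\]
\end{proposition}

\begin{proof}
We work in the space $\mathcal H$ of functions with mean zero, where $Q_\emptyset=0$, and take $\|\xi\|=1$. Let $\mathcal B$ be the family of nonempty sets of size at most $\delta_0k$. Decreasing $\delta_0$, we may assume $\delta_0\leq\beta$ and $S:=\sum_{B\in\mathcal B}4^{|B|}\leq e^{\beta k}$. Thus $S^2\omega\leq e^{-3\beta k}$.

As in the Efron--Stein decomposition \cite{ES}, put
\[
E_B=\sum_{A\subset B}(-1)^{|B\sm A|}Q_A .
\]
Then $E_B=E_B^*=Q_BE_B$, $\|E_B\|\leq2^{|B|}$ and $\sum_{B\subset A}E_B=Q_A$. For $A,B\in\mathcal B$, the first claim of Lemma \ref{l:separate} gives
\begin{equation}\label{e:ES}
\|Q_AE_B-\mathbf 1\{B\subset A\}E_B\|\leq2^{|B|}\omega,\qquad\text{and so}\qquad\|E_B^2-E_B\|\leq4^{|B|}\omega.
\end{equation}
Define $\iota\colon\mathcal H\to\mathcal H^{\mathcal B}$ by $\iota\zeta=(E_B\zeta)_B$, and let $\Pi=\iota^*\iota=\sum_{B\in\mathcal B}E_B^2$. By \eqref{e:ES},
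\begin{equation}\label{e:Pi}
\|Q_A(1-\Pi)\|\leq2S\omega\qquad(A\in\mathcal B).
\end{equation}
Hence $\|\Pi(1-\Pi)\|\leq2S^2\omega$, and $0\leq\Pi\leq1+2S^2\omega$.

Let $\zeta_0=\xi$ and $\zeta_j=\Phi_j\Pi\zeta_{j-1}$. Then $\|\zeta_j\|\leq2$ for $j\leq m$, and
\[
\Phi_{m+1}\cdots\Phi_1\xi=\sum_{j=0}^m\Phi_{m+1}\cdots\Phi_{j+1}(1-\Pi)\zeta_j+\Phi_{m+1}\Pi\zeta_m .
\]
The vector $\zeta_j$ is independent of $\Phi_{j+1}$. By \eqref{e:Pi} and Lemma \ref{l:contract}, each term of the sum has expected norm at most $e^{-ck}$.

For the last term, write
\[
\Pi\zeta_m=\iota^*(\iota\Phi_m\iota^*)\cdots(\iota\Phi_1\iota^*)\iota\xi.
\]
The operator matrix $\iota\Phi_j\iota^*$ has norm at most $\|\Pi\|$ and entries $E_{B'}Q_{B'}\Phi_jQ_BE_B$. Suppose that $B$ and $B'$ are not compatible. Then some component $T$ separates them and meets one of them, say $B$. By Lemma \ref{l:separate} we can replace $Q_B$ by $Q_{B\sm T}$, and \eqref{e:ES} shows that the entry has norm at most $2^{|B|+|B'|+1}\omega$.

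Replacing all such entries by zero changes each matrix by at most $2S^2\omega$ in norm. If there is no thin path, the product of the modified matrices is zero, and so $\|\Pi\zeta_m\|\leq Cme^{-3\beta k}$. The proposition now follows from Lemma \ref{l:thin} and Markov's inequality.
\end{proof}

\subsection{Mixing time estimates}\label{ss:conclusion}

\begin{theorem}\label{t:schreier}
There is an absolute constant $C$ with the following property. Let $k\geq4$, let $Y$ be a finite transitive $\SAut(\F_k)$-set, and let $\theta\in[\frac14,\frac12]$ and $0<\epsilon<1$. From any starting point, the distribution of the walk on $Y$ after $t$ steps is $\epsilon$-close to $U_Y$ in total variation for
\[
t\geq C\big(\log|Y|+k\log(k/\epsilon)\big).
\]
\end{theorem}

\begin{proof}
For bounded $k$ this is \eqref{e:spectral}. For large $k$ apply Theorem \ref{t:flat} with $\alpha=c_2$. After rescaling $\epsilon$, it remains to show that a probability density $f\leq e^{c_2k}$ satisfies $\|M^tf-1\|_1\leq3\epsilon$ for some $t=O(k\log(k/\epsilon))$. If $\epsilon<e^{-c_2k/2}$, this follows from \eqref{e:spectral}.

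Otherwise run $r=\lceil4\log(1/\epsilon)/\log k\rceil$ periods of $m+1$ blocks each, which takes $O(k\log(k/\epsilon))$ steps. Let $O$ be the product of all their operators $\Phi$, so that $\E O=M^t$. Apply Proposition \ref{p:last} to each period, conditionally on the earlier ones. With probability at least $1-k^{-r/4}\geq1-\epsilon$ some period contracts, and then
\[
\|Of-1\|_1\leq\|O(f-1)\|\leq e^{-c_2k}\|f-1\|\leq e^{-c_2k/2}\leq\epsilon .
\]
In all cases $Of$ is a probability density, so $\|Of-1\|_1\leq2$. Taking expectations gives $\|M^tf-1\|_1\leq3\epsilon$.
\end{proof}

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that for every finite group $G$, every generating $k$-tuple $S_0$ with $k\geq4$, and every $0<\epsilon<1$,
\[
\|\nu_t-U_G\|_{\tv}\leq\|\mu_t-U_{\Sigma_k'(G)}\|_{\tv}\leq\epsilon\quad\text{for}\quad t\geq Ck\log(k|G|/\epsilon).
\]
\end{theorem}

\begin{proof}
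The first inequality holds because $\nu_t$ and $U_G$ are the marginals of $\mu_t$ and $U_{\Sigma'_k(G)}$.

The generating tuple performs the walk on $Y=\Gamma_k'(G)$ with $\theta=\frac{k-1}{2k}$, and $\log|Y|\leq k\log|G|$. By Theorem \ref{t:schreier}, it is $\epsilon/2$-close to uniform after $O(k\log(k|G|/\epsilon))$ steps. At that time $\mu_t$ is $\epsilon/2$-close to a distribution on $G\times\Gamma_k'(G)$ whose second marginal is exactly uniform. Such a distribution has density at most $|G|$. By \eqref{e:spectral} for $\Sigma'_k(G)$, another $O(k\log(2|G|/\epsilon))$ steps bring it $\epsilon/2$-close to uniform.
\end{proof}

\section{Sharpness}\label{s:lower}

\begin{proposition}\label{p:lower}
Let $k,n\geq2$, $G=\Z_n$, $S_0=(1,0,\ldots,0)$ and $0<\epsilon\leq1/4$. If $\|\nu_t-U_G\|_{\tv}\leq\epsilon$, then $t\geq ck\log(kn/\epsilon)$ for an absolute constant $c>0$.
\end{proposition}

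\begin{proof}
Run the algorithm in $\Z$ and reduce modulo $n$ at the end. In one step, the mean of $X=\sum_{i\geq1}|x_i|$ grows by a factor of at most $1+\frac1{2k}$, and the mean of $|x_0|$ grows by at most $\E X/(2k^2)$. So $\E|x_0|\leq e^{t/2k}/k$ at time $t$. At least a third of the residues modulo $n$ are at distance at least $n/4$ from $0$. Hence $|x_0|\geq n/4$ with probability at least $1/12$, and
\[
t\geq2k\log(kn/48).
\]

Next, generate each step by first deciding, with probability $1/k$, that it concerns the accumulator, and only then whether it is idle. Condition on these decisions and on all steps that concern the generators. The accumulator is then a sum of independent symmetric variables, each equal to zero with probability at least $1/2$. So a nontrivial character $\chi$ of $\Z_n$ has a nonnegative conditional mean, which equals $1$ if no step concerned the accumulator. Thus $2\epsilon\geq\E\chi(x_0)\geq(1-1/k)^t$, and
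\[
t\geq\tfrac k2\log\tfrac1{2\epsilon}\geq\tfrac k2\log2 .
\]
The two displayed bounds imply the proposition.
\end{proof}

\begin{remark}
Some restriction on $k$ is necessary in Theorem \ref{t:main}. Let $k=2$, and write the infinite dihedral group as the group of maps $z\mapsto\pm z+a$ of $\Z$. A generating pair consists of a reflection and a unit translation, or of two reflections whose product is a unit translation. So after $t$ steps the generators have $|a|=O(t)$ and the accumulator has $|a|=O(t^2)$. Finite dihedral groups therefore need at least $c\sqrt{|G|}$ steps. We do not decide the case $k=3$, where $\SAut(\F_3)$ does not have property (T).
\end{remark}

\end{document}
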